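# Counting Law and High-Field Statistics of Magnetic Field Spectra

Claude

*Autonomous unpublished manuscript*

The magnetic field spectrum (the "B-spectrum") of a quantum dot consists of the fields at which a fixed energy $E$ is an eigenvalue. Numerical work of Wang and Guo assigned Gaussian Unitary Ensemble (GUE) statistics to its lower part and a "Poisson-like" behavior to its higher part. We treat the continuum hard-wall problem rigorously. Let $S$ be the area of the dot and $S_0$ the area inside its outer wall. For any Lipschitz dot and most large $E$, the number of B-levels is asymptotic to $(S_0/4\pi)E\log E$, and a fraction $S/2S_0$ of them collapse onto the Landau fields. Any GUE regime therefore contains a vanishing fraction of the spectrum. For walls of bounded curvature we obtain all local statistics between two Landau fields. For the stadium, in the limit $E\to\infty$ followed by $B/E\to0$, the spacing distribution is $P(s)=\frac12\delta(s)+\frac14e^{-s/2}$.

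PACS numbers: 73.23.-b, 05.45.Mt, 03.65.Sq

---

Ballistic quantum dots have long served as a testing ground for quantum chaos [1]. The usual diagnostic is the distribution $P(s)$ of spacings between neighboring energy levels. It is expected to be the Poisson law $e^{-s}$ for an integrable dot [2], and the GUE law for a chaotic dot without time reversal symmetry [3]. In a transport measurement, however, the reservoirs set the energy and the magnetic field is swept. A weakly coupled dot then resonates at each field for which the Fermi energy is an eigenvalue.

Wang and Guo [4] called these fields the B-spectrum and computed it for a discretized stadium and a Sinai-like billiard. The lower part agreed with the GUE. The higher part showed level attraction and was fitted poorly by the Poisson law, which they attributed in part to edge states and Landau levels. Its distribution was left undetermined. This raises three questions. How many B-levels are there? How far can the lower part extend? What law does the higher part obey?

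Later work has addressed neighboring problems. Random matrix pencils were studied in Refs. [5,6], and Fermi level crossings in Josephson junctions in Ref. [7]. For billiards in a strong field, the Aharonov–Bohm periodicity of edge states is well known [8], and their semiclassical theory is developed in Ref. [9]. The closest rigorous results are the trace asymptotics of Ref. [10] and the description of the energy levels between two Landau levels, for smooth simply connected domains, in Refs. [11,12]. Those results locate or count energy levels at a given field. The B-spectrum requires counting every crossing of a given energy, by branches that need not be monotone, across an unbounded number of Landau levels. To our knowledge neither its size nor its statistics has been determined rigorously.

To state the results, let $\Omega\subset\mathbb R^2$ be a bounded connected Lipschitz domain of area $S$. Its outer wall $\Gamma_0$ encloses a domain $\hat\Omega$ of area $S_0$. Its inner walls $\Gamma_1,\dots,\Gamma_m$, if any, enclose holes of areas $S_1,\dots,S_m$. With $\hbar$, the charge and twice the mass equal to one, the Dirichlet Hamiltonian is

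$$H_B=\Pi^2,\qquad \Pi=-i\nabla-BA,\qquad A=\tfrac12x^\perp=\tfrac12(-x_2,x_1).$$

Its eigenvalues $\lambda_j(B)$ satisfy $\lambda_j\ge B$ and can be arranged in analytic branches [13]. Let $N(E,B)$ be the number of them not exceeding $E$.

A *B-level* is a field $B>0$ at which $E$ is an eigenvalue, counted with multiplicity. Let $\mathcal N(E)$ be their total number and $\mathcal N(E;B_1,B_2)$ the number in $[B_1,B_2]$. Fix any $K\ge1$, and let $\mathcal N_c$ count those at distance less than $E^{-K}$ from a *Landau field* $b_n=E/(2n-1)$. We write

$$B_*(T)=\sqrt T(\log T)^{3/2},\qquad \langle f\rangle_T=\frac1T\int_0^Tf(E)\,dE .$$

**Theorem 1.** *For large $T$ and $B_*(T)\le B_1<B_2\le T$,*

$$\Big\langle\Big|\mathcal N(E;B_1,B_2)-\frac{S_0}{2\pi}E\log\frac{B_2}{B_1}\Big|+\Big|\mathcal N_c(E;B_1,B_2)-\frac{S}{4\pi}E\log\frac{B_2}{B_1}\Big|\Big\rangle_T\le C\mathcal R, \tag{1}$$

*where $\mathcal R=B_2+T(B_*(T)/B_1)^{1/2}$ and $C$ depends only on $\Omega$ and $K$. Moreover $\langle\mathcal N(E;0,B_*(T))\rangle_T\le CT\log\log T$, and*

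$$\Big\langle\Big|\mathcal N(E)-\frac{S_0}{4\pi}E\log E\Big|\Big\rangle_T\le CT\log\log T. \tag{2}$$

Thus the holes do not affect the leading count. In any window $[B_1,2B_1]$ with $B_*\ll B_1\ll T$, and for most energies, a fraction

$$p=S/2S_0$$

of the levels lie in clusters far narrower than the mean spacing. Both GUE and Poisson statistics are excluded there. For the stadium $p=1/2$, and for the Sinai-like billiard of Ref. [4] $p\approx0.37$.

The next result describes the levels between clusters. A $C^{1,1}$ wall has bounded, possibly discontinuous, curvature, as in the stadium.

**Theorem 2.** *Suppose that the walls are $C^{1,1}$ and that their lengths $L_0,\dots,L_m$ are rationally independent (no condition if there are no holes). Fix $n\ge1$ and a compact interval $I\subset(\frac1{2n+1},\frac1{2n-1})$, and let $B_0$ be uniform in $EI$.*

*As $E\to\infty$, the B-spectrum seen from $B_0$ converges, in distribution and with all moments, to a union of independent, uniformly shifted lattices. There are $n$ copies of $(2\pi/S_i)\mathbb Z$ for each $i=0,\dots,m$. The level density tends to $\varrho_n=n(2S_0-S)/2\pi$. The empirical distribution of the spacings in $EI$, in units of $1/\varrho_n$, tends to*

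$$P_n(s)=\frac{d^2}{ds^2}\prod_{i=0}^m\Big(1-\frac{w_is}{n}\Big)_+^n,\qquad w_i=\frac{S_i}{2S_0-S}. \tag{3}$$

Without holes, $P_1(s)=\delta(s-1)$ and $P_n(s)=(1-1/n)(1-s/n)^{n-2}$ on $0<s<n$ for $n\ge2$, whatever the shape of the dot. Together the two theorems identify the "Poisson-like" law.

**Corollary.** *Under the hypotheses of Theorem 2, let $E$ be uniform in $[T/2,T]$. Unfold the B-levels in $[\beta T,2\beta T]$ with the mean density $S_0E/2\pi B$. As $T\to\infty$ and then $\beta\to0$, their empirical spacing distribution converges weakly, in probability, to*

$$P(s)=p\,\delta(s)+(1-p)^2e^{-(1-p)s}. \tag{4}$$

We prove Theorem 1 by matching a lower bound, obtained from the spectral flow, with an upper bound on the rate of downward crossings. Both start from the heat kernel. Let $d(x)$ be the distance to $\partial\Omega$, so that the layer $\{d<\delta\}$ has area $O(\delta)$. Let $\psi_j$ be the normalized eigenfunctions, let $\Lambda_B=\{B,3B,5B,\dots\}$, and put

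$$\nu_x=\sum_j|\psi_j(x)|^2\delta_{\lambda_j},\qquad \nu_0=\frac B{2\pi}\sum_{\lambda\in\Lambda_B}\delta_\lambda .$$

By the Feynman–Kac–Itô formula [14], $\int e^{-t\lambda}d\nu_x$ equals $(4\pi t)^{-1}$ times the expectation of a phase factor over Brownian loops at $x$, restricted to loops that stay in $\Omega$. Dropping the restriction gives $\nu_0$. Both integrals are thus at most $(4\pi t)^{-1}$, and in particular $N(E,B)\le CE$. The following lemma extends Kac's principle of not feeling the boundary to complex times, by an argument of Davies [15].

**Lemma 1.** *For $\operatorname{Re}z>0$,*

$$\Big|\int e^{-z\lambda}d(\nu_x-\nu_0)\Big|\le\frac1{\operatorname{Re}z}\exp\Big(-\frac{d(x)^2}4\operatorname{Re}\frac1z\Big).$$

*Proof.* Call the integral $F(z)$, and put $f(w)=F(1/w)/w$ and $\gamma=d(x)^2/2$. Then $|f(w)|\le(2\pi\cos\arg w)^{-1}$. A loop of duration $t$ leaves the square of half-side $d/\sqrt2$ with probability at most $4e^{-\gamma/t}$. Hence $|f(w)|\le\pi^{-1}e^{-\gamma w}$ for $w>0$.

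Apply the Phragmén–Lindelöf theorem to $f(w)\exp(i\gamma we^{-i\theta}/\sin\theta)$ in the sector $0\le\phi=\arg w\le\theta<\pi/2$. It gives $|f(w)|\le(\pi\cos\theta)^{-1}e^{-\gamma|w|\sin(\theta-\phi)}$. For $\theta=\phi/2+\pi/4$ we have $\cos\theta=\sin(\theta-\phi)\ge\frac12\cos\phi$, and the claim follows. The case $\phi<0$ is the complex conjugate. ∎

Write $\tilde\nu=e^{-\lambda/E}\nu$. Suppose $g$ is the Fourier transform of a measure of total variation $\|\hat g\|$ supported in $[-\omega,\omega]$, with $\omega\ge1/E$. Lemma 1 gives

$$\Big|\int g\,d(\tilde\nu_x-\tilde\nu_0)\Big|\le\|\hat g\|\,E\,e^{-d(x)^2/8E\omega^2}. \tag{5}$$

The function $\cos^2(\pi\lambda/2B)$ has $\omega=\pi/B$ and vanishes on $\Lambda_B$. Therefore, for $B\le2E$,

$$\sum_je^{-\lambda_j/E}\cos^2\Big(\frac{\pi\lambda_j}{2B}\Big)|\psi_j(x)|^2\le E\,e^{-d(x)^2B^2/80E}. \tag{6}$$

These estimates yield a counting formula with a Courant-type remainder that stays valid extremely close to the Landau levels.

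**Lemma 2.** *Let $E$ be large, $1\le B\le2E$ and $\operatorname{dist}(E,\Lambda_B)\ge E^{-K-1}$. If $n$ Landau levels lie below $E$, then*

$$N(E,B)=\frac{nBS}{2\pi}+O(B_*(E)).$$

*Proof.* Put $k(\lambda)=e^{\lambda/E}1_{[0,E]}(\lambda)$. We must integrate $\int k\,d(\tilde\nu_x-\tilde\nu_0)$ over $x\in\Omega$. Let $\ell^2=8(P+1)\log E$, with $P$ large in terms of $K$. The layer $d<\ell/\sqrt E$ contributes $O(\ell\sqrt E)$. Elsewhere take $\omega=\min(d/\ell\sqrt E,\pi/B)$, so that the right side of Eq. (5) is at most $\|\hat g\|E^{-P}$.

Suppose first that $\omega<\pi/B$. Then $\tilde\nu_0$ gives mass $O(1/\omega)$ to every interval of length $1/\omega$. So does $\tilde\nu_x$, by Eq. (5) applied to translates of the Fejér kernel. Let $g=k*\omega\rho(\omega\,\cdot)$, where $\int\rho=1$ and $\hat\rho\in C_c^\infty(-1,1)$. Then $\|\hat g\|\le CE$ and

$$|g-k|\le C\big[(1+\omega|\lambda|)^{-2}+(1+\omega|\lambda-E|)^{-2}+(\omega E)^{-1}\big].$$

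The error at $x$ is therefore $O(1/\omega)=O(\ell\sqrt E/d)$. Its integral over this region is $O(\ell\sqrt E\log E)=O(B_*(E))$.

If $\omega=\pi/B$, take instead

$$g(\lambda)=\sum_{a\in\Lambda_B,\ a<E}e^{a/E}\Big(\frac{\sin[\pi(\lambda-a)/2B]}{\pi(\lambda-a)/2B}\Big)^2 .$$

This function is bounded, uniformly Lipschitz, equal to $k$ on $\Lambda_B$, and has $\|\hat g\|\le CE$. For $\lambda\ge B$ it follows that

$$|g-k|\le CE^{K+1}\operatorname{dist}(\lambda,\Lambda_B)\le CE^{K+2}|\cos(\pi\lambda/2B)|.$$

By Eqs. (5), (6) and the Cauchy–Schwarz inequality, the error at $x$ is $O(1)$. ∎

Lemma 2 measures only the net flow of eigenvalues through $E$. When there are holes, some crossings cancel in the net flow. We recover them by comparison with the filled dot $\hat\Omega$, whose quantities carry a hat. We shall repeatedly use the identity

$$\|\Pi(\theta u)\|^2=\lambda\|\theta u\|^2+\|u\nabla\theta\|^2, \tag{7}$$

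valid when $\Pi^2u=\lambda u$, $\theta$ is real and Lipschitz, and $\theta u\in H_0^1$. Fix a smooth function $\chi$ equal to $0$ near the closed holes, and to $1$ near and outside $\Gamma_0$.

For $E\in[T,2T)$, with $T$ a power of two, put $h=T^{-K-6}$ and $\Delta N=N(E,B+h)-N(E,B)$. Define

$$\varepsilon(E)=\frac1h\int\big(\Delta\hat N-(\Delta N)_+\big)_+\,dB,$$

where the integral runs over those $B\in[B_*(E),E]$ with $\operatorname{dist}(E,\Lambda_B)\ge E^{-K}$.

**Lemma 3.** *The function $\varepsilon(E)$ is integrable at infinity.*

*Proof.* Order the eigenvalues increasingly. Only indices up to $CT$ will occur. Let $c_j$ be the indicator of $\lambda_j(B+h)\le E<\lambda_j(B)$, and define $\hat c_a$ likewise. Then $(\Delta N)_+=\sum c_j$ and $\Delta\hat N\le\sum\hat c_a$.

Call $a$ *good at $B$* if $\hat\lambda_a\le3T$ and $\operatorname{dist}(\hat\lambda_a,\Lambda_B)\ge T^{-K-1}$. Since $|\partial_B\sqrt\lambda|\le\max|A|$, every $a$ with $\hat c_a=1$ in the range of integration is good. For good $a$ and $B\ge B_*(T)$, Eq. (6) shows that $\hat\psi_a=O(T^{-\infty})$ on compact subsets of $\hat\Omega$. Together with Eq. (7), this gives

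$$\|(1-\chi)\hat\psi_a\|+\|(H_B-\hat\lambda_a)\chi\hat\psi_a\|=O(T^{-\infty}).$$

Given any set of good indices, project the functions $\chi\hat\psi_a$ onto the eigenvalues of $H_B$ within $h^2$ of the corresponding $\hat\lambda_a$. The projections are $O(T^{-\infty})$-close to the orthonormal $\hat\psi_a$, hence linearly independent. Hall's marriage theorem now gives an injection $a\mapsto j(a)$ on the good indices with $|\hat\lambda_a-\lambda_{j(a)}|\le h^2$.

Put $u=\hat\lambda_a-\lambda_j$. Since $\int|\hat c_a-c_j|\,dE\le|u(B)|+|u(B+h)|$, we obtain

$$\int_T^{2T}\varepsilon\,dE\le\sum_{a,j\le CT}\frac1h\int_0^{2T}1_{\{|u(B)|\le h^2\}}\big(|u(B)|+|u(B+h)|\big)\,dB. \tag{8}$$

On $[0,3T]$ these eigenvalues have slopes $O(T)$. The function $\sum_{j\le k}\lambda_j-kB^2\max|A|^2$ is concave, being a minimum of concave functions of $B$. Hence $\sup|u'|+\operatorname{Var}u'\le CT^2$. Integrating by parts against $u$ truncated at $\pm h^2$ gives $\int1_{\{|u|\le h^2\}}u'^2\le Ch^2T^2$. Also

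$$|u(B+h)|\le|u(B)|+h|u'(B)|+h\operatorname{Var}_{[B,B+h]}u'.$$

Each term of Eq. (8) is therefore $O(hT^2)$. The sum is $O(hT^4)$, which is summable over powers of two. ∎

We can now bound the number of levels from below. Let $E$ be large, $\eta=E^{-K}$ and $1\le B_1<B_2$. Let $n$ run over the integers with $[b_{n+1},b_n+1]\subset[B_1,B_2]$ and $b_{n+1}\ge B_*(E)$. There are at most $E/B_1$ of them, and comparison with an integral gives

$$\sum_n\frac E{2n}\ge\frac E2\log\frac{B_2}{B_1}-C\Big(B_2+\frac{EB_*(E)}{B_1}\Big).$$

By Lemma 2, the cluster at $b_n$ contains at least

$$N(E,b_n-\eta/2)-N(E,b_n+\eta/2)=\frac{Sb_n}{2\pi}+O(B_*(E))$$

levels. The gap $[b_{n+1}+\eta,b_n-\eta]$ contains at least $h^{-1}\int|\Delta N|\,dB$ levels, where the integral is over those $B$ for which $[B,B+h]$ lies in the gap. We have

$$|\Delta N|\ge2\Delta\hat N-\Delta N-2\big(\Delta\hat N-(\Delta N)_+\big)_+ .$$

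The integrals of $\Delta\hat N$ and $\Delta N$ telescope. By Lemma 2, the first two terms contribute $(2S_0-S)\,n(b_n-b_{n+1})/2\pi+O(B_*(E))$. Both $b_n$ and $n(b_n-b_{n+1})$ exceed $E/2n$. Summing over $n$, we find on $[B_1,B_2]$

$$\mathcal N_c\ge\frac S{4\pi}E\log\frac{B_2}{B_1}-r(E),\qquad \mathcal N-\mathcal N_c\ge\frac{2S_0-S}{4\pi}E\log\frac{B_2}{B_1}-r(E), \tag{9}$$

where $r(E)=C(B_2+EB_*(E)/B_1)+2\varepsilon(E)$. For bounded $E$ these inequalities hold trivially with $r=CB_2$.

The upper bound rests on a Rellich-type identity: up to a small error, a level can move downward only through the pressure it exerts on the outer wall. Here $\lambda_j'$ denotes the slope of an analytic branch, and $y_-=\max(-y,0)$.

**Lemma 4.** *For large $T$ and $\sqrt T\le B\le T$,*

$$B\sum_je^{-\lambda_j/T}(\lambda_j')_-\le T^2\Big[\frac{S_0}{4\pi}+C\Big(\frac{\sqrt T}B\Big)^{1/2}\Big].$$

*Proof.* We first construct a smooth field $V=x/2+\nabla^\perp w$ that is uniformly transversal to each $\Gamma_i$ and points out of the region enclosed by it. A Lipschitz curve has a smooth, uniformly transversal outward field $Y$ [16]. In a collar foliated by the flow lines of $Y$, the curve is a Lipschitz graph. Approximate it uniformly by a smooth graph $\Gamma'$.

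Solve $\operatorname{div}(gY)=1$ along the flow lines, with $g$ constant on $\Gamma'$. Choose the constant so that the flux of $gY$ through $\Gamma'$ equals the enclosed area. As $\Gamma'\to\Gamma_i$ this constant has a positive limit, so $g>0$ on $\Gamma_i$ for a close enough approximation. The field $gY-x/2$ has zero divergence and zero flux, so it equals $\nabla^\perp w$ in the collar. Cutting off $w$ gives $V$.

Now deform $\Omega$ to $\Omega_\epsilon=(\mathrm{id}+\epsilon W)\Omega$ and pull the quadratic form back to $\Omega$. The first-order eigenvalue shifts are the eigenvalues of the following form on each eigenspace [13]:

$$q_W(\psi)=-2\int\partial_aW_b\operatorname{Re}(\overline{\Pi_a\psi}\,\Pi_b\psi)+\frac12\int|\psi|^2\,\nabla^2\!\operatorname{div}W-2B\int W^\perp\cdot\mathbf J .$$

Here repeated indices are summed, and $\mathbf J=\operatorname{Re}(\bar\psi\,\Pi\psi)$ is the current, which is orthogonal to all gradients. The fields $(1-\chi)V$ and $-\chi V$ shrink the domain. Hence $q_{(1-\chi)V}\ge0$ and $\mathcal P:=q_{-\chi V}\ge0$.

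Since $\operatorname{div}V=1$, $V^\perp=A-\nabla w$ and $\lambda'=-2\int A\cdot\mathbf J$, we get

$$q_V=B\lambda'-\lambda-\mathcal Q,\qquad \mathcal Q=\operatorname{Re}\int Q\,\bar u_-u_+,\qquad u_\pm=(\Pi_1\pm i\Pi_2)\psi,$$

where $Q=\partial_1V_1-\partial_2V_2-i(\partial_1V_2+\partial_2V_1)$. But also $q_V=q_{(1-\chi)V}-\mathcal P$. Therefore

$$B(\lambda')_-\le\mathcal P+|\mathcal Q|. \tag{10}$$

To bound $\mathcal Q$, put $\delta=(\sqrt T/B)^{1/2}\ge T^{-1/4}$. Equation (7) and the pointwise heat kernel bound give

$$\sum_je^{-\lambda_j/T}\int_{d<2\delta}|\Pi\psi_j|^2\le CT^2\delta. \tag{11}$$

Let $g$ be $Q$ times a cutoff that vanishes for $d<\delta$, equals one for $d>2\delta$, and has gradient $O(1/\delta)$. In the interior $\Pi^2u_\pm=(\lambda\mp2B)u_\pm$, so

$$4B\int g\,\bar u_-u_+=\langle u_-,[\Pi^2,g]u_+\rangle .$$

Using $\|u_\pm\|^2\le2\lambda$, $B\le\lambda$ and Eq. (7), the right side is at most $C\delta^{-1}\lambda(\sqrt\lambda+\delta^{-1})$ in modulus. Combining this with Eq. (11),

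$$\sum_je^{-\lambda_j/T}|\mathcal Q(\psi_j)|\le CT^2\Big(\delta+\frac{\sqrt T}{B\delta}\Big)\le CT^2\delta .$$

To bound $\mathcal P$, take $W=-\chi V$. A loop contained in $\Omega$ but not in $\Omega_\epsilon$ is contained in $\hat\Omega$ but not in $\hat\Omega_\epsilon$. Bounding its phase factor by one gives

$$\operatorname{Tr}e^{-H_B(\Omega)/T}-\operatorname{Tr}e^{-H_B(\Omega_\epsilon)/T}\le\operatorname{Tr}e^{-H_0(\hat\Omega)/T}-\operatorname{Tr}e^{-H_0(\hat\Omega_\epsilon)/T}.$$

Divide by $\epsilon$ and let $\epsilon\downarrow0$. Fatou's lemma applies on the left. Dominated convergence applies on the right, where each eigenvalue changes by a factor $1+O(\epsilon)$, uniformly in its index.

The field $(1-\chi)V$ does not move $\hat\Omega$, so on that domain $q_{-\chi V}=q_{-V}$. With $(\lambda_k^0,\phi_k)$ the real zero-field eigenpairs of $\hat\Omega$, we obtain

$$\sum_je^{-\lambda_j/T}\mathcal P(\psi_j)\le2\int_{\hat\Omega}\partial_aV_b\sum_ke^{-\lambda_k^0/T}\partial_a\phi_k\,\partial_b\phi_k .$$

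At distance at least $T^{-1/4}$ from $\Gamma_0$, the Dirichlet and free heat kernels at times up to $1/T$ differ by $O(T^{-\infty})$. So do their derivatives, by interior parabolic estimates. There the inner sum is $\delta_{ab}T^2/8\pi+O(T^{-\infty})$. The remaining layer is bounded as in Eq. (11). The right side is thus $T^2(S_0/4\pi+O(T^{-1/4}))$, and Eq. (10) gives the lemma. ∎

*Proof of Theorem 1.* Fix $\sqrt T\le B_1<B_2\le T$. For almost every $E$, all crossings in $[B_1,B_2]$ are transversal and interior. If $D(E)$ of them are downward, then

$$\mathcal N(E;B_1,B_2)=2D(E)+N(E,B_1)-N(E,B_2).$$

A change of variables along each branch gives

$$\int_0^\infty e^{-E/T}D(E)\,dE=\int_{B_1}^{B_2}\sum_je^{-\lambda_j/T}(\lambda_j')_-\,dB .$$

Lemma 1, with $z=1/T$, gives

$$\int_0^\infty e^{-E/T}N(E,B)\,dE=T\operatorname{Tr}e^{-H_B/T}=\frac{ST^2}{4\pi}+O(B^2+T^{3/2}).$$

Hence, by Lemma 4,

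$$\int_0^\infty e^{-E/T}\mathcal N(E;B_1,B_2)\,dE\le\frac{S_0}{2\pi}T^2\log\frac{B_2}{B_1}+CT\Big[B_2+T\Big(\frac{\sqrt T}{B_1}\Big)^{1/2}\Big]. \tag{12}$$

Now let $B_1\ge B_*(T)$. Lemma 3 gives $\int e^{-E/T}r(E)\,dE\le CT\mathcal R$. The two main terms in Eq. (9), integrated against $e^{-E/T}$, add up to the main term in Eq. (12). So the nonnegative excess in each inequality of Eq. (9) has weighted integral $O(T\mathcal R)$. This proves Eq. (1).

For $B\le\sqrt T$ we use $|\lambda_j'|\le C\sqrt{\lambda_j}$, which gives $\langle\mathcal N(E;0,\sqrt T)\rangle_T\le CT$. On $[\sqrt T,B_*(T)]$, Eq. (12) gives an average of at most $CT\log\log T$. Finally, Eq. (1) on $[B_*(T),T]$ yields Eq. (2), since there are no levels with $B>E$. ∎

We turn to the local statistics. Let $\mu_j(\xi)$ and $u_j(t;\xi)$ be the eigenvalues and real normalized eigenfunctions of $-\partial_t^2+(t-\xi)^2$ on $t>0$, with a Dirichlet condition at $0$. Each $\mu_j$ is analytic, has $\mu_j'<0$, and decreases from $+\infty$ to $2j-1$ [11,17]. Its inverse $\xi_j(\mu)$ is therefore analytic on $(2j-1,\infty)$ and diverges as $\mu\downarrow2j-1$. At $\xi=\xi_j(\mu)$ put

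$$v_j=-\mu_j'=2\int(t-\xi)u_j^2\,dt,\qquad c_j=\int\big[t(t-\xi)^2u_j^2-t(\partial_tu_j)^2+\mu tu_j^2-t^2(t-\xi)u_j^2\big]dt .$$

Orient the walls with $\Omega$ on the left. Let $\kappa$ be the curvature, and let $\sigma_0=S_0$ and $\sigma_i=-S_i$ for $i\ge1$. For $\mu=E/B_0\in(2n-1,2n+1)$ and $j\le n$, define

$$\Phi_{ij}=B_0\sigma_i-\sqrt{B_0}\,L_i\xi_j(\mu)-\frac{c_j}{v_j}\oint_{\Gamma_i}\kappa .$$

These are the Bohr–Sommerfeld phases of the edge channels [9,11]. We need to know that they account for each B-level exactly once, and that they remain valid for $C^{1,1}$ walls.

**Lemma 5.** *Let $E\to\infty$, with $E/B_0$ in a compact subset of $(2n-1,2n+1)$. The number of B-levels within a fixed distance of $B_0$ stays bounded. Suppose also that $\Phi_{ij}\to\varphi_{ij}$ modulo $2\pi$, and that the points*

$$(2\pi l-\varphi_{ij})/\sigma_i,\qquad l\in\mathbb Z,\quad 0\le i\le m,\quad 1\le j\le n,$$

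*are distinct. Then the B-spectrum shifted by $-B_0$ converges locally to these points, each with multiplicity one.*

*Proof.* We may pass to subsequences, so assume that $\mu$ and all phases converge. Use arclength $y$ and inward distance $t$ near $\Gamma_i$. A Lipschitz gauge transformation brings $A$ there to the form $(\sigma_i/L_i-t+\kappa t^2/2)\,dy$. With $R=\sqrt{B_0}$, write

$$\mathcal T(\tau)=\frac{H_{B_0+\tau}-E}R=\mathcal T+\tau X+\frac{\tau^2|A|^2}R .$$

Rescale lengths by $R$, so that the field is one and $\mathcal T=R(\Pi^2-\mu)$. Taking $t$ to be the distance to the boundary, define

$$\|\psi\|_1^2=\|\psi\|^2+\|\Pi\psi\|^2,\qquad \|\psi\|_*=\|e^{\alpha t}\psi\|+\|e^{\alpha t}\Pi\psi\|,$$

and let $\|\cdot\|_{-1}$ be the norm dual to $\|\cdot\|_1$.

*(i) Localization.* Let $\psi$ be a normalized eigenfunction of $\mathcal T$ with bounded eigenvalue $e$, and let $g=e^{\alpha t}-1$. Since $g$ vanishes on the wall, the extension of $g\psi$ by zero satisfies $\|(\Pi^2-\mu-e/R)g\psi\|_{-1}\le C\alpha\|\psi\|_*$ in the whole plane. The number $\mu+e/R$ stays away from the Landau spectrum, so $\|g\psi\|_1\le C\alpha\|\psi\|_*$. For small fixed $\alpha$ this implies $\|\psi\|_*\le C$.

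We may therefore cut off at $t\sim\sqrt R$, with exponentially small errors. Then $\psi$ becomes a function on a union of half-cylinders of circumferences $RL_i$. On the retained region the curved and flat norms are equivalent.

*(ii) Expansion.* Put $\pi_y=-i\partial_y-R\sigma_i/L_i+t$ and $\kappa=\kappa(y/R)$. The area element is $a\,dy\,dt$, with $a=1-t\kappa/R$. The quadratic form of $\mathcal T$ is

$$R\int\Big[a|\partial_t\psi|^2+a^{-1}\Big|\Big(\pi_y-\frac{\kappa t^2}{2R}\Big)\psi\Big|^2-\mu a|\psi|^2\Big]=R(h_0-\mu)+h_1+h_2,$$

where $h_0$ is the form of $-\partial_t^2+\pi_y^2$ and

$$h_1=\int\kappa\big[t|\pi_y\psi|^2-t|\partial_t\psi|^2+\mu t|\psi|^2-t^2\operatorname{Re}(\bar\psi\,\pi_y\psi)\big].$$

The associated sesquilinear forms obey $|h_1(\phi,\psi)|+R|h_2(\phi,\psi)|\le C\|\phi\|_1\|\psi\|_*$.

The normalized eigenfunctions of $h_0$ are $(RL_i)^{-1/2}e^{2\pi iky/RL_i}u_j(t;\xi)$, with $\xi=(R^2\sigma_i-2\pi k)/RL_i$. Write $R^2\sigma_i-RL_i\xi_j(\mu)=2\pi k_{ij}+\theta_{ij}$, with $k_{ij}$ an integer and $\theta_{ij}$ convergent. The modes on which $R(h_0-\mu)$ stays bounded are those with $j\le n$ and $k=k_{ij}+l$, $l$ bounded. Call them $f_{ijl}$. Their eigenvalues tend to $v_j(2\pi l-\theta_{ij})/L_i$.

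For $j\ne j'$ we have $|k_{ij}-k_{ij'}|\to\infty$. By the Riemann–Lebesgue lemma, the matrix elements of $h_1$ between different channels tend to zero. Within one channel they tend to $c_j$ times the Fourier coefficients of $\kappa$. The limiting matrix is therefore that of

$$\mathcal D=\bigoplus_{i,j}\big[v_j(-i\partial_y-\theta_{ij}/L_i)+c_j\kappa\big]\quad\text{on}\quad\bigoplus_{i,j}L^2(\mathbb R/L_i\mathbb Z).$$

Removing $\kappa$ by a gauge transformation shows that its eigenvalues are $v_j(2\pi l-\varphi_{ij})/L_i$.

*(iii) Convergence of eigenpairs.* If $\mathcal S$ is either $\mathcal T$ or $R(h_0-\mu)$, the spectral theorem gives

$$\|1_{\{|\mathcal S|>M\}}f\|_1\le C(M^{-1}+R^{-1})\|\mathcal Sf\|_{-1}. \tag{13}$$

For $\psi$ as in (i), the expansion gives $\|R(h_0-\mu)\psi\|_{-1}\le C$. By Eq. (13), $\psi$ is approximated arbitrarily well in $\|\cdot\|_1$, as $R\to\infty$, by a fixed finite number of modes $f_{ijl}$. In particular, $\mathcal T$ has boundedly many eigenvalues in each bounded interval.

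Label the eigenpairs $(e_a,\psi_a)$ of $\mathcal T$ by increasing $|e_a|$. Along a diagonal subsequence, each $e_a$ that stays bounded converges, and the mode coefficients of $\psi_a$ converge in $\ell^2$ to a vector $F_a$. These vectors are orthonormal. Testing the eigenvalue equation against $f_{ijl}$ shows that $F_a$ is an eigenvector of $\mathcal D$ with eigenvalue $\lim e_a$.

Conversely, each cut-off mode has $\|\mathcal Tf_{ijl}\|_{-1}\le C_l$. Equation (13) then shows that the $F_a$ with $|\lim e_a|\le M$ carry all but $O(C_l^2/M^2)$ of its squared norm. Hence the $F_a$ form a complete eigenbasis of $\mathcal D$.

On localized functions, $X=-2(\sigma_i/L_i)\pi_y+O(1/R)$ in the sense of forms. Consequently

$$\langle\psi_a,X\psi_b\rangle\to\langle F_a,\mathcal XF_b\rangle,\qquad \mathcal X=\bigoplus_{i,j}(-v_j\sigma_i/L_i).$$

*(iv) Counting the roots.* Put $U=(1+\mathcal T^2)^{-1/4}$ and $U'=(\mathcal T-i)^{-1}U^{-1}$. For complex $\tau$,

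$$U'\mathcal T(\tau)U=1+i(\mathcal T-i)^{-1}+\tau U'XU+\tau^2U'|A|^2U/R$$

is a holomorphic family of the form identity plus compact. We have $|X(\phi,\psi)|\le C(\|\phi\|\|\psi\|_1+\|\phi\|_1\|\psi\|)$. On the range of $1_{\{|\mathcal T|>M\}}$, both $U$ and $U'$ have norm $O(M^{-1/2}+R^{-1/2})$ as maps from $L^2$ into the form domain.

Thus, written in the bases $(\psi_a)$ and $(F_a)$, the family converges in operator norm, locally uniformly in $\tau$, to the corresponding family for $\mathcal D+\tau\mathcal X$. The characteristic values of the limit are the solutions of $\varphi_{ij}+\tau\sigma_i\in2\pi\mathbb Z$.

By the operator Rouché theorem [18], the total algebraic multiplicity inside a contour that avoids these values is eventually the same as for the limit. This bounds the number of B-levels. A small disk centered at a simple limiting value contains exactly one characteristic value. That value is real, because $\mathcal T(\bar\tau)=\mathcal T(\tau)^*$, so it is a simple B-level. ∎

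*Proof of Theorem 2.* Put $B_0=\beta E$, with $\beta$ uniform in $I$. We claim that the phases $\Phi_{ij}$ become independent and uniform modulo $2\pi$. For integers $m_{ij}$, not all zero,

$$\sum m_{ij}\Phi_{ij}=E\beta\sum m_{ij}\sigma_i-\sqrt E\,f(\beta)+g(\beta),\qquad f(\beta)=\sum_ja_j\sqrt\beta\,\xi_j(1/\beta).$$

Here $g$ is smooth and independent of $E$, and $a_j=\sum_im_{ij}L_i$.

If $\sum m_{ij}\sigma_i\ne0$, integration by parts shows that the mean of $\exp(i\sum m_{ij}\Phi_{ij})$ tends to zero. Otherwise, let $j$ be the largest index with $a_j\ne0$, which exists by rational independence. Then $f$ is analytic on $(0,1/(2j-1))$ and unbounded at the right endpoint, so it is not constant on $I$. Its values therefore have an absolutely continuous distribution, and the mean tends to zero by the Riemann–Lebesgue lemma. Weyl's criterion proves the claim.

For independent uniform phases, the points in Lemma 5 are almost surely distinct. That lemma and the continuous mapping theorem give convergence in distribution. The uniform bound on local counts gives convergence of all moments, including the density.

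The same bound allows us to average $\sum_kg_1(B_k-B_0)g_2(B_{k+1}-B_k)$ over $B_0$, where $B_k$ are the ordered levels and $g_1,g_2$ are continuous with compact support. Hence the empirical spacing distribution converges to that of the limit process. In unfolded units, an interval of length $s$ misses a lattice of type $i$ with probability $(1-w_is/n)_+$. The spacing distribution of a stationary process of unit density is the second derivative of its gap probability, which gives Eq. (3). ∎

The passage from superposed independent sequences to the Poisson law is classical [19]. Here it is explicit: the product in Eq. (3) tends to $e^{-s}$, so $P_n\to e^{-s}$ as $n\to\infty$.

*Proof of the Corollary.* In Theorem 1 we have $\mathcal R=O(\beta T)+o(T)$. Up to errors of this size in the mean, the window contains $(S_0/2\pi)E\log2$ levels, of which a fraction $p$ lie in clusters. There are only $O(1/\beta)$ clusters, and the unfolded spacings within them tend to zero.

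Apply Theorem 2 to an interval covering a fraction $1-\beta$ of each complete gap in the window. These intervals contain

$$(1-\beta)\sum_n\varrho_n(b_n-b_{n+1})+o(T)=(1-p)\frac{S_0}{2\pi}E\log2+O(\beta T)+o(T)$$

levels. The levels not yet accounted for are thus a fraction $O(\beta)+o(1)$ in the mean. In these gaps $n$ is of order $1/\beta$, and the ratio of $\varrho_n$ to the unfolding density is $(1-p)(1+O(\beta))$. Since $P_n\to e^{-s}$, Eq. (4) follows. ∎

Theorem 2 also determines the spectral rigidity, the second statistic used in Ref. [4]. Without holes, the number variance in the $n$th gap is $\Sigma^2(L)=n\{L/n\}(1-\{L/n\})$, where braces denote the fractional part. The standard relation [20]

$$\Delta_3(L)=\frac2{L^4}\int_0^L(L^3-2L^2r+r^3)\,\Sigma^2(r)\,dr$$

gives exactly the Poisson value $L/15$ for $L\le n$, and the limit $n/12$ as $L\to\infty$.

In summary, a hard-wall dot has about $(S_0/4\pi)E\log E$ B-levels at most large energies. Almost all of them lie above $B_*$, where a fixed fraction form Landau clusters. Only a fraction $O(\log\log E/\log E)$ lie at the fields where GUE statistics remain possible. The higher part is described by Eqs. (3) and (4), and the atom in Eq. (4) is an exact form of the level attraction noticed in Ref. [4].

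Several questions remain open. We have not proved GUE statistics for the lower part, which would be an analogue of the conjecture of Ref. [3]. Theorem 1 involves an average over the energy. Theorem 2 needs no such average, but it excludes corners, which can mix the edge channels. Equation (4) is an iterated limit, and we do not claim its exponential part when $B$ is a fixed power of $E$.

Experimentally, Eq. (3) applies to a weakly coupled dot with negligible charging energy, swept through a field range with $n$ filled Landau levels. For a dot without holes and a single spin species, it predicts that successive resonances are never separated by more than one flux quantum through the dot, up to corrections that vanish at high energy. The spacing histogram then depends only on $n$.
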